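# Quantum minimal surfaces for all monomial curves, and the Felder–Hoppe conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clarkson, Dzhamay, Hone and Mitchell showed that the discrete Painlevé equation of the quantum parabola $Z_2=Z_1^2$ has a unique positive solution, given by Wronskians of Bessel functions. We extend this theorem to every curve $Z_2^r=Z_1^s$ with $r<s$ coprime, where the solution is given by Wronskians of Meijer $G$-functions. We prove existence, uniqueness and a semiclassical estimate more generally, for all monomial curves in any dimension. We also prove the non-degeneracy conjecture of Felder and Hoppe.

## 1. Introduction

### The problem

Let $R$ be a finite set of positive integers with $\gcd R=1$, let $s=\max R$, and let $c_\rho>0$ for $\rho\in R$. Let $\Delta\subset\mathbb N_0=\{0,1,2,\dots\}$ satisfy
$$0\in\Delta,\qquad \Delta+\rho\subset\Delta\quad(\rho\in R).$$
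The span of the $z^n$, $n\in\Delta$, is a module over the coordinate ring of the monomial curve $z\mapsto(\sqrt{c_\rho}\,z^\rho)_{\rho\in R}$. The basic case is $\Delta=\mathbb N_0$. Taking for $\Delta$ the semigroup generated by $R$ gives the coordinate ring itself.

Declare the $z^n$ orthogonal, with $\|z^n\|^2=h_n>0$, and let $Z_\rho$ be multiplication by $\sqrt{c_\rho}\,z^\rho$. These operators commute. They define a quantum minimal surface [1, 4] if $\sum_\rho[Z_\rho^\dagger,Z_\rho]=\epsilon\mathbf 1$, that is, if
$$\sum_{\rho\in R}c_\rho\left(\frac{h_{n+\rho}}{h_n}-\frac{h_n}{h_{n-\rho}}\right)=\epsilon\qquad(n\in\Delta).\tag{1}$$
Here $h_n/h_{n-\rho}$ means $0$ if $n-\rho\notin\Delta$.

Put $v_n=h_{n+1}/h_n$. For $\Delta=\mathbb N_0$, summation turns (1) into the equivalent equation of order $2(s-1)$
$$\sum_{\rho\in R}c_\rho\sum_{k=0}^{\rho-1}v_{n-k}v_{n-k+1}\cdots v_{n-k+\rho-1}=\epsilon(n+1)\qquad(n\ge0),\tag{2}$$
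where $v_n=0$ for $n<0$. The curve $Z_2^r=Z_1^s$ corresponds to $R=\{r,s\}$ and $c_r=c_s=1$. For $(r,s)=(1,2)$, equation (2) is the discrete Painlevé I equation $v_n(v_{n+1}+v_{n-1}+1)=\epsilon(n+1)$.

### Previously known results

* **The parabola.** The equation goes back to Cornalba and Taylor [4]. Arnlind, Hoppe and Kontsevich [1] proved that a positive solution exists. Clarkson, Dzhamay, Hone and Mitchell [3] proved that it is unique, expressed every $v_n$ through Bessel Wronskians, and showed that
$$v_0=\frac12\left(\frac{K_{5/6}(\frac1{6\epsilon})}{K_{1/6}(\frac1{6\epsilon})}-1\right).\tag{3}$$
See also Hoppe [6].

* **The curves $(1,s)$.** Felder and Hoppe [5] constructed a candidate solution from orthogonal polynomials for the density $\exp(-a|z|^2+\frac id(z^d+\bar z^d))$, where $d=s+1$. Its existence and positivity depend on their Conjecture 3.6, that all the associated Gram matrices are invertible. They proved the conjecture for $d\le3$.

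* **General $(r,s)$.** This case is raised as a problem in [1], [3] and [5]. More generally, [1, §6] asks which finitely generated modules admit such a quantization.

I know of no earlier proof of existence or uniqueness of a positive solution when $s\ge3$, and of no earlier explicit solution when $r\ge2$.

### New results

Let $\kappa=|\mathbb N_0\setminus\Delta|$, which is finite. For $y>0$, let $V(y)$ be the positive root of the classical limit of (2),
$$\sum_{\rho\in R}\rho\, c_\rho V^\rho=y.$$

**Theorem 1.** *Let $R$, $(c_\rho)$ and $\Delta$ be as above.*

*(a) For every $\epsilon>0$, equation (1) has a positive solution, unique up to a constant factor. In particular, (2) has exactly one positive solution.*

*(b) For every $K\ge1$ there are $C$ and $n_0$, independent of $\epsilon$, such that*
$$\left|\log\frac{v_n}{V(\epsilon(n+1-\kappa))}\right|\le C\,\frac{\log n}{n^{2/3}}\qquad\text{whenever } n\ge n_0\text{ and }\frac1{Kn}\le\epsilon\le K.$$

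Part (b) covers both $n\to\infty$ with $\epsilon$ fixed and the classical limit $\epsilon\to0$ with $\epsilon n$ fixed.

Now let $R=\{r,s\}$ with $r<s$ coprime, and put $d=r+s$. After rescaling $\epsilon$ and replacing $h_n$ by $\lambda^nh_n$, we may assume $c_r=c_s=1$. The set
$$\Omega=\{g\in\Delta: g-d\notin\Delta\}$$
has one element in each residue class mod $d$. Each $n\in\Delta$ is uniquely of the form $g+kd$ with $g\in\Omega$ and $k\ge0$.

Call $g\in\Omega$ *up* if $g-s\notin\Delta$, and *down* otherwise. Put
$$\omega(g)=g+r\ \text{ if $g$ is up},\qquad \omega(g)=g-s\ \text{ if $g$ is down}.$$
In both cases $\omega(g)\in\Omega$ and $\omega(g)\equiv g+r\pmod d$, so $\omega$ is a $d$-cycle on $\Omega$. Its steps sum to zero, so $s$ elements are up and $r$ are down. Define
$$P_g=\{0\le j<d:\ \omega^j(g)\text{ is up}\},\qquad Q_g=\{0,\dots,d-1\}\setminus P_g.$$
For $\Delta=\mathbb N_0$ this simply means $\Omega=\{0,\dots,d-1\}$ and $P_g=\{j:(g+jr)\bmod d<s\}$. Set
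$$M_g(w)=\prod_{j\in P_g}\Gamma\Big(w+\frac jd\Big)\prod_{j\in Q_g}\Gamma\Big(1-w-\frac jd\Big),\qquad
f_g(t)=\frac1{2\pi i}\int_{\operatorname{Re}w=\frac1{2d}}M_g(w)e^{-wt}\,dw.$$
Thus $f_g(t)$ is the Meijer function $G^{s,r}_{r,s}(e^t)$ with upper parameters $(j/d)_{j\in Q_g}$ and lower parameters $(j/d)_{j\in P_g}$. Finally, define the signed Wronskians
$$\tau_k[f]=(-1)^{k(k-1)/2}\det\big(f^{(l+m)}\big)_{l,m=0}^{k-1},\qquad\tau_0[f]=1.$$

**Theorem 2.** *Every $\tau_k[f_g]$ is positive on $\mathbb R$. For $R=\{r,s\}$ and $c_r=c_s=1$, the positive solution of (1) is, up to a constant factor,*
$$h_n=(d\epsilon)^{2n/d}\,\frac{\tau_{k+1}[f_g](t)}{\tau_k[f_g](t)},\qquad n=g+kd,\quad e^t=(d\epsilon)^{r-s}.$$

**Theorem 3 (the Felder–Hoppe conjecture).** *Let $d\ge3$ and $a>0$, and put*
$$\mu_{m,n}(a)=\int_{\mathbb C}z^m\bar z^n\exp\Big(-a|z|^2+\frac id(z^d+\bar z^d)\Big)\,dx\,dy.$$
*Then $\det(\mu_{m,n})_{m,n=0}^N>0$ for all $N\ge0$.*

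The Gram matrices of [5] are obtained from these moment matrices by multiplying the columns by constants of modulus one, so they are invertible. The conjecture is printed in [5] with "$a\ge0$", but the density is defined there only for $a>0$. We show in §4 that $a=0$ must be excluded.

Sections 2–4 prove the three theorems. Section 5 recovers (3) and treats the cusp.

## 2. Proof of Theorem 1

Fix $F\ge1$ such that every integer $\ge F$ is a sum of elements of $R$. All such integers lie in $\Delta$. Put $L=2s+F$. Constants $C$ may depend on $R$, $(c_\rho)$ and $\Delta$.

Consider the connected directed graph on $\Delta$ with edges $e=(m,m+\rho)$, $\rho\in R$. Give each edge the *flux*
$$J_e=c_\rho h_{m+\rho}/h_m.$$
Equation (1) says that outflow minus inflow equals $\epsilon$ at each vertex. Say that $e$ *covers* $n$ if $m\le n<m+\rho$. Summing (1) over the vertices $\le n$ gives
$$\sum_{e\text{ covers }n}J_e=\epsilon\,|\Delta\cap[0,n]|\le\epsilon(n+1).\tag{4}$$
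For $n\ge F$, the sum equals $\epsilon(n+1-\kappa)$.

### 2.1 An a priori bound and existence

**Lemma 1.** *Suppose that $h>0$ satisfies (1) at all vertices $\le n+L$. Then for $m,m'\in\Delta\cap[n,n+s]$,*
$$|\log h_m-\log h_{m'}|\le C\big(1+|\log\epsilon|+\log(n+1)\big).$$

*Proof.* Write $\Lambda$ for the expression in brackets. Every vertex at which (1) holds has an outgoing edge with flux at least $\epsilon/|R|$. Starting from $m$, follow such edges until first reaching a vertex $p\ge n+s+F$. Then $p<n+L$, and at most $L$ steps were taken. Hence $\log h_p\ge\log h_m-C\Lambda$.

Since $F\le p-m'\le L$, there is also a path of at most $L$ edges from $m'$ to $p$. By (4), each of them has flux at most $\epsilon(n+L+1)$. Hence $\log h_p\le\log h_{m'}+C\Lambda$. Combine the two bounds, and exchange $m$ and $m'$. ∎

**Existence.** Fix $N$ and put $u_n=0$ for $n>N$. Consider the following function of the variables $u_n$, $n\in\Delta\cap[0,N]$:
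$$\mathcal E(u)=\sum_{n\in\Delta,\ n\le N}\Big(\epsilon u_n+\sum_{\rho\in R}c_\rho\exp(u_{n+\rho}-u_n)\Big).$$
The differences $\xi_n=u_{n+s}-u_n$ form a system of linear coordinates, and $\sum u_n=-\sum b_n\xi_n$ with integers $b_n\ge1$. Therefore
$$\mathcal E\ge\sum_n(c_s\exp\xi_n-\epsilon b_n\xi_n),$$
which tends to $+\infty$ as $|\xi|\to\infty$. So $\mathcal E$ has a minimizer. At a minimizer, $h^{(N)}_n=\exp(u_n-u_0)$ satisfies (1) at all vertices $\le N$.

Consecutive elements of $\Delta$ differ by at most $s$. By Lemma 1, for each fixed $n$ the numbers $\log h_n^{(N)}$ remain bounded as $N\to\infty$. A diagonal subsequence converges to a positive solution of (1).

### 2.2 A stability estimate

The next lemma is a discrete energy estimate, closed by the "hole-filling" device of elliptic regularity theory, due to Widman.

**Lemma 2.** *Let $K,A\ge1$. There is a constant $C$, depending also on $K$ and $A$, such that the following holds for all sufficiently large $N$, uniformly for $(KN)^{-1}\le\epsilon\le K$.*

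*Let $h$ be a positive solution of (1). Let $\tilde h$ be a positive sequence on $I=\mathbb Z\cap[N/2,2N]$, with ratios $\tilde v_n$ and fluxes $\tilde J_e$. Assume that $A^{-1}\le\tilde J_e\le AN$ for all edges in $I$, and that*
$$\Big|\sum_{e\text{ covers }n}(J_e-\tilde J_e)\Big|\le\theta\qquad\text{for }|n-N|\le N^{2/3}.\tag{5}$$
*Then*
$$|\log(v_N/\tilde v_N)|\le C\big(\theta N^{1/3}\log N+N^{-2}\big).$$

*Proof.* On $I$ put
$$\delta_n=\log\frac{v_n}{\tilde v_n},\qquad x_e=\log\frac{J_e}{\tilde J_e}=\sum_{n\text{ covered by }e}\delta_n,\qquad D_e=J_e-\tilde J_e.$$
Then $D_e=\gamma_ex_e$, where $\gamma_e$ is the logarithmic mean of $J_e$ and $\tilde J_e$.

Lemma 1 and the hypothesis give $|x_e|\le C\log N$, and (4) gives $J_e\le CN$. Since $(\exp x-1)/x\ge1/(1+|x|)$, we obtain
$$\frac1{C\log N}\le\gamma_e\le CN.\tag{6}$$
Both $n$ and $n+1$ are joined to $n+F+1$ by directed paths, and $\delta_n$ is the difference of the sums of $x_e$ along these two paths. So (6) gives
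$$\delta_n^2\le C\log N\sum_{e\subset[n,n+F+1]}\gamma_ex_e^2.\tag{7}$$

Let $I_k=[N-k,N+k]$ and $E_k=\sum_{e\subset I_k}\gamma_ex_e^2$. Fix an integer $k$ with $L\le k\le N^{2/3}$, and write $S=E_{k+L}-E_{k-L}$. Consider
$$\Sigma=\sum_{n=N-k}^{N+k-1}\delta_n\sum_{e\text{ covers }n}D_e.$$
By (5), (7) and the Cauchy–Schwarz inequality,
$$|\Sigma|\le C\theta\,(kE_{k+L}\log N)^{1/2}\le\tfrac12E_{k+L}+C\theta^2N^{2/3}\log N.$$

The edges contained in $I_k$ contribute exactly $E_k$ to $\Sigma$. In every remaining term $\delta_nD_e$, the edge $e$ covers $N-k-1$ or $N+k$, so there are boundedly many such terms. Each is estimated as follows.

* The edge $e$ lies in $I_{k+L}$ but not in $I_{k-L}$. So $D_e^2\le CNS$ by (6).
* The interval $[n,n+F+1]$ lies in $I_{k+L}\setminus I_{k-L}$. So $\delta_n^2\le CS\log N$ by (7).

Thus $E_k\le|\Sigma|+C(N\log N)^{1/2}S$. Since $E_{k+L}\le E_k+S$, it follows that
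$$E_{k+L}\le M(E_{k+L}-E_{k-L})+B,$$
where $M=C(N\log N)^{1/2}\ge1$ and $B=C\theta^2N^{2/3}\log N$. Equivalently,
$$E_{k-L}-B\le(1-1/M)(E_{k+L}-B).$$

Apply this for $k=2L,4L,\dots,2mL$, where $m=\lfloor N^{2/3}/(2L)\rfloor$. All the energies involved are at most $CN^2\log^2N$, so
$$E_L\le B+C\exp(-m/M)\,N^2\log^2N.$$
Here $m/M\ge N^{1/6}/(C\sqrt{\log N})$, so the last term decays faster than any power of $N$. Finally, $\delta_N^2\le CE_L\log N$ by (7). ∎

### 2.3 The semiclassical estimate

We prove (b) for an arbitrary positive solution, by applying Lemma 2 with
$$\tilde v_n=V(\epsilon(n+1-\kappa)).$$
For large $N$ and $n\in I$, the argument of $V$ lies in $[1/(3K),3KN]$. Hence $C^{-1}\le\tilde v_n\le CN^{1/s}$, which gives the required bounds on $\tilde J_e$.

The function $\psi(u)=\log\sum_\rho\rho c_\rho\exp(\rho u)$ satisfies $1\le\psi'\le s$ and $0\le\psi''\le s^2$. Therefore
$$\ell(y)=\log V(\epsilon y)=\psi^{-1}(\log\epsilon+\log y)$$
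satisfies $\ell'=O(y^{-1})$ and $\ell''=O(y^{-2})$, uniformly in $\epsilon$.

Put $y=n+1-\kappa$. The edges covering $n$ are $e=(n-k,n-k+\rho)$ with $0\le k<\rho$. For these, Taylor's formula gives
$$\tilde J_e=c_\rho\tilde v_n^{\,\rho}\Big(1+\ell'(y)\sum_{j=0}^{\rho-1}(j-k)+O(y^{-2})\Big).$$
The linear terms cancel on summing over $k$. Hence
$$\sum_{e\text{ covers }n}\tilde J_e=\epsilon y\,(1+O(y^{-2})).$$
Comparing with (4), we see that (5) holds with $\theta=C/N$. Lemma 2 now gives (b).

### 2.4 Uniqueness

Fix $\epsilon$, and let $h$ and $\tilde h$ be positive solutions. By (b), $\tilde v_n\to\infty$. Together with (4), this shows that Lemma 2 applies with $\theta=0$ for all large $N$. So $\lambda_n=\log(h_n/\tilde h_n)$ satisfies
$$\lambda_{n+1}-\lambda_n=O(n^{-2}).$$

The flow $D_e=J_e-\tilde J_e$ has zero net outflow at every vertex $n$. Multiply this identity by $\lambda_N-\lambda_n$ and sum over the vertices $n\le N$. This gives
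$$\sum_{e\subset[0,N]}(J_e-\tilde J_e)(\log J_e-\log\tilde J_e)=\sum_{e=(n,m)\text{ covers }N}D_e(\lambda_n-\lambda_N).$$
By (4), the right side is $O(N\cdot N^{-2})$, which tends to zero. Every term on the left is non-negative, so $J_e=\tilde J_e$ for all $e$. The graph is connected, so $h/\tilde h$ is constant. This completes the proof of Theorem 1. ∎

## 3. Proof of Theorem 2

We have $\tau_k[f](x-y)=\det\big(\partial_x^l\partial_y^mf(x-y)\big)_{l,m=0}^{k-1}$. Leibniz's rule and triangular row and column operations give
$$\tau_k[c\,e^{\lambda t}f]=c^ke^{k\lambda t}\tau_k[f]\qquad(c,\lambda\in\mathbb R).\tag{8}$$

### 3.1 Positivity

The following is the classical composition argument for Pólya frequency functions of Schoenberg and Karlin [7]. We include it because we need strict positivity in confluent form.

**Lemma 3.** *$\tau_k[f_g](t)>0$ for all $k\ge0$, $g\in\Omega$ and $t\in\mathbb R$.*

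*Proof.* Let $b=1/(2d)$ and define
$$\varphi_j(t)=\begin{cases}\exp\big((b+j/d)t-e^t\big),&j\in P_g,\\ \exp\big((b+j/d-1)t-e^{-t}\big),&j\in Q_g.\end{cases}$$
Since $0<b+j/d<1$, these are Schwartz functions. By Euler's integral, $\int\varphi_j(t)e^{iyt}dt$ is the factor of $M_g(b+iy)$ with index $j$. Fourier inversion gives
$$e^{bt}f_g=\varphi_0*\varphi_1*\cdots*\varphi_{d-1}.$$

Each $\varphi=\varphi_j$ has the form
$$\varphi(x-y)=\alpha(x)\beta(y)\,e^{A(x)B(y)},\qquad\alpha,\beta,A',B'>0,$$
with $(A,B)=(e^x,-e^{-y})$ or $(-e^{-x},e^y)$. We claim that for $x_0<\dots<x_{k-1}$, $y_0<\dots<y_{k-1}$ and all $x,y$,
$$\det\big(\varphi(x_l-y_m)\big)>0,\qquad\det\big(\partial_x^l\varphi(x-y_m)\big)>0,\qquad\det\big(\partial_y^m\varphi(x_l-y)\big)>0.\tag{9}$$

By Rolle's theorem, a non-trivial real exponential sum with $k$ terms has at most $k-1$ real zeros. So $\det(e^{A_lB_m})$ does not vanish on the connected set of pairs of increasing sequences. For $B_m=m$ it is a positive Vandermonde determinant. This proves the first inequality. The second determinant equals
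$$A'(x)^{k(k-1)/2}\prod_m\varphi(x-y_m)\prod_{l<m}\big(B(y_m)-B(y_l)\big)>0,$$
and the third is treated symmetrically.

Now use Andréief's identity [2]:
$$\det\Big(\int p_l(\xi)q_m(\xi)\,d\xi\Big)=\int_{\xi_0<\dots<\xi_{k-1}}\det\big(p_l(\xi_m)\big)\det\big(q_l(\xi_m)\big)\,d\xi_0\cdots d\xi_{k-1}.$$
Together with the first inequality of (9), it shows that the second inequality is preserved under convolution with any $\varphi_j$. So the second inequality holds for $\chi=\varphi_0*\cdots*\varphi_{d-2}$.

Apply the identity once more, with $p_l(\xi)=\partial_x^l\chi(x-\xi)$ and $q_m(\xi)=\partial_y^m\varphi_{d-1}(\xi-y)$. The third inequality then gives $\tau_k[e^{bt}f_g]>0$. Conclude by (8). ∎

### 3.2 Contiguity relations

**Lemma 4.** *If $g$ is up, then $f_g'=-e^{t/d}f_{g+r}$. If $g$ is down, then $(e^{t/d}f_{g-s})'=f_g$.*

*Proof.* For $j\le d-2$, the factor of $M_{\omega(g)}(w+1/d)$ with index $j$ equals the factor of $M_g(w)$ with index $j+1$. The two remaining factors are $\Gamma(w+1)$ and $\Gamma(w)$ respectively if $g$ is up, and $\Gamma(-w)$ and $\Gamma(1-w)$ if $g$ is down. Hence
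$$M_{g+r}(w+\tfrac1d)=wM_g(w)\quad(g\text{ up}),\qquad M_g(w-\tfrac1d)=(\tfrac1d-w)M_{g-s}(w)\quad(g\text{ down}).$$

If $g$ is up, then $d-1\in P_{g+r}$, so $M_{g+r}$ is holomorphic for $0<\operatorname{Re}w<2/d$. Shift the contour for $f_{g+r}$ to the right by $1/d$ and use the first identity.

If $g$ is down, then $0\in Q_g$, so $M_g$ is holomorphic for $|\operatorname{Re}w|<1/d$. Shift the contour for $f_g$ to the left by $1/d$ and use the second identity.

The shifts, and differentiation under the integral, are justified by the exponential decay of $\Gamma$ in vertical strips. ∎

The next lemma is the classical Darboux transformation of the Toda chain.

**Lemma 5.** *Let $f$ be smooth, and suppose that all $\tau_k[f]$ and $\tau_k[f']$ are nowhere zero. Put $p_k=\tau_{k+1}[f]/\tau_k[f]$ and $q_k=\tau_{k+1}[f']/\tau_k[f']$. Then for $k\ge0$,*
$$\frac{p_k'}{p_k}=\frac{q_k}{p_k}-\frac{p_k}{q_{k-1}},\qquad\frac{q_k'}{q_k}=\frac{q_k}{p_k}-\frac{p_{k+1}}{q_k},\tag{10}$$
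*where $p_0/q_{-1}$ means $0$.*

*Proof.* Let $W$ denote the Wronskian. Put $T_0=S_0=1$ and
$$T_k=W(f,\dots,f^{(k-1)}),\qquad S_k=W(f',\dots,f^{(k)})=W(1,f,\dots,f^{(k-1)}).$$
For a list of functions $\mathbf u$, Jacobi's identity states that
$$W\big(W(\mathbf u,\phi),W(\mathbf u,\psi)\big)=W(\mathbf u)\,W(\mathbf u,\phi,\psi).$$
Apply it first with $\mathbf u=(f,\dots,f^{(k-1)})$, $\phi=1$, $\psi=f^{(k)}$. Then, for $k\ge1$, apply it with $\mathbf u=(f',\dots,f^{(k-1)})$, $\phi=f$, $\psi=f^{(k)}$. We get
$$S_kT_{k+1}'-S_k'T_{k+1}=T_kS_{k+1},\qquad T_kS_k'-T_k'S_k=S_{k-1}T_{k+1}.$$
Since $p_k=(-1)^kT_{k+1}/T_k$ and $q_k=(-1)^kS_{k+1}/S_k$, these say that
$$\Big(\log\Big|\frac{T_{k+1}}{S_k}\Big|\Big)'=\frac{q_k}{p_k},\qquad\Big(\log\Big|\frac{S_k}{T_k}\Big|\Big)'=-\frac{p_k}{q_{k-1}}.$$
The second formula is trivially true for $k=0$. Adding the first formula to the second, taken at $k$ and at $k+1$ respectively, gives (10). ∎

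### 3.3 Verification of the equation

For $n=g+kd\in\Delta$, put $H_n=\tau_{k+1}[f_g]/\tau_k[f_g]$. This is positive by Lemma 3. Define
$$X_n=e^{t/d}\frac{H_{n+r}}{H_n},\qquad Y_n=e^{-t/d}\frac{H_{n+s}}{H_n},$$
and set $X_n=Y_n=0$ for $n\notin\Delta$. We claim that for all $n\in\Delta$,
$$\mathrm{(I}_n)\quad\frac{H_n'}{H_n}=Y_{n-s}-X_n,\qquad\qquad\mathrm{(II}_n)\quad\frac1d+\frac{H_n'}{H_n}=Y_n-X_{n-r}.$$
Let $n=g+kd$. In both cases below, Lemma 5 applies by (8) and Lemmas 3 and 4.

*Suppose $g$ is up.* Take $f=f_g$, so that $f'=-e^{t/d}f_{g+r}$. Then $p_k=H_n$ and $q_k=-e^{t/d}H_{n+r}$, and
$$\frac{q_k}{p_k}=-X_n,\qquad\frac{p_k}{q_{k-1}}=-Y_{n-s},\qquad\frac{p_{k+1}}{q_k}=-Y_{n+r}.$$
The middle identity also holds for $k=0$, because $g-s\notin\Delta$. So (10) gives $\mathrm{(I}_n)$ and $\mathrm{(II}_{n+r})$.

*Suppose $g$ is down.* Take $f=e^{t/d}f_{g-s}$, so that $f'=f_g$. Then $p_k=e^{t/d}H_{n-s}$ and $q_k=H_n$, and
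$$\frac{q_k}{p_k}=Y_{n-s},\qquad\frac{p_k}{q_{k-1}}=X_{n-d},\qquad\frac{p_{k+1}}{q_k}=X_n.$$
The middle identity also holds for $k=0$, because $g-d\notin\Delta$. So (10) gives $\mathrm{(II}_{n-s})$ and $\mathrm{(I}_n)$.

In either case we have proved $\mathrm{(I}_{g+kd})$ and $\mathrm{(II}_{\omega(g)+kd})$. Since $\omega$ permutes $\Omega$, the claim follows. Subtracting the two identities gives
$$X_n-X_{n-r}+Y_n-Y_{n-s}=\frac1d.\tag{11}$$

Now put $h_n=(d\epsilon)^{2n/d}H_n(t)$ with $e^t=(d\epsilon)^{r-s}$. Then $h_{n+r}/h_n=d\epsilon X_n$ and $h_{n+s}/h_n=d\epsilon Y_n$, so (11) becomes (1). Theorem 1 identifies $h$ as the unique positive solution, up to a constant factor. ∎

For $r=1$, the relation $\mathrm{(I}_n)$ appears in [5], where it is derived assuming that the orthogonal polynomials exist.

## 4. Proof of Theorem 3

Take $(r,s)=(1,d-1)$ and $\Delta=\mathbb N_0$. The elements $0,\dots,d-2$ are up and $d-1$ is down. Define $t$ by $e^t=d^{2-d}a^d$.

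**Step 1: the diagonal moments.** As in [5], angular integration gives
$$\mu_{0,0}(a)=\pi\int_0^\infty e^{-ay}J_0(2y^{d/2}/d)\,dy,$$
where $J_0$ is the Bessel function. Let $\operatorname{Re}w=1/(2d)$. The function $y^{-1/2}J_0(2y^{d/2}/d)$ is absolutely integrable, because it is $O(y^{-1/2-d/4})$ at infinity and $d\ge3$. So Fubini's theorem applies to the Mellin transform of $\mu_{0,0}$. Using [8, (10.22.43)], namely
$$\int_0^\infty q^{2b-1}J_0(q)\,dq=2^{2b-1}\frac{\Gamma(b)}{\Gamma(1-b)}\qquad(0<\operatorname{Re}b<\tfrac34),$$
we obtain
$$\int_0^\infty a^{dw-1}\mu_{0,0}(a)\,da=\pi\,d^{\,2/d-2w-1}\,\frac{\Gamma(dw)\,\Gamma(\frac1d-w)}{\Gamma(w+\frac{d-1}d)}.$$
By Gauss's multiplication formula, the right side is a positive constant times $d^{(d-2)w}M_0(w)$. Mellin inversion gives $\mu_{0,0}(a)=C_0f_0(t)$ with $C_0>0$.

Next, $\mu_{g+1,g+1}=-\partial_a\mu_{g,g}$ and $\partial_a=d^{2/d}e^{-t/d}\partial_t$. So Lemma 4 gives
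$$\mu_{g,g}(a)=C_gf_g(t),\qquad C_g=d^{2g/d}C_0,\qquad0\le g\le d-1.\tag{12}$$

**Step 2: the determinants.** Rotation by a $d$-th root of unity shows that $\mu_{m,n}=0$ unless $m\equiv n\pmod d$. Hence the determinant in Theorem 3 is a product of determinants of the form
$$\mathcal D_{g,k}=\det(\mu_{g+ld,\,g+md})_{l,m=0}^{k-1},\qquad0\le g<d.$$
For $p\in\mathbb C$, let
$$\Phi(p)=\int_{\mathbb C}|z|^{2g}\exp\Big(-a|z|^2+\frac id(pz^d+\bar p\bar z^d)\Big)\,dx\,dy.$$
The second term of the exponent is purely imaginary. So $\Phi$ is smooth, and
$$\partial_p^l\partial_{\bar p}^m\Phi(1)=(i/d)^{l+m}\mu_{g+ld,\,g+md}.$$
Put $p=e^\xi$ and substitute $z\mapsto e^{-\xi/d}z$. By (12),
$$\Phi(e^\xi)=C_g\,e^{-(g+1)(\xi+\bar\xi)/d}f_g(t-\xi-\bar\xi).$$

At $p=1$, passing from $\partial_p^l\partial_{\bar p}^m$ to $\partial_\xi^l\partial_{\bar\xi}^m$ amounts to unitriangular row and column operations. So does removing the exponential prefactor. Therefore
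$$(i/d)^{k(k-1)}\mathcal D_{g,k}=C_g^k\det\big((-1)^{l+m}f_g^{(l+m)}(t)\big)=(-1)^{k(k-1)/2}C_g^k\,\tau_k[f_g](t).$$
By Lemma 3,
$$\mathcal D_{g,k}=d^{k(k-1)}C_g^k\,\tau_k[f_g](t)>0.$$
This proves Theorem 3. ∎

**The endpoint $a=0$.** Here the moment integrals do not converge absolutely, and invertibility does not survive in the limit. Indeed, $M_{d-1}$ is holomorphic for $|\operatorname{Re}w|<1/d$. Shifting the contour to the left shows that $f_{d-1}(t)\to0$ as $t\to-\infty$. So the diagonal matrix $(\mu_{m,n})_{m,n=0}^{d-1}$ has an entry tending to zero as $a\downarrow0$.

## 5. Two examples

**The parabola.** For $(r,s)=(1,2)$ we have $M_0(w)=\Gamma(w)\Gamma(w+\frac13)\Gamma(\frac13-w)$. Put $x=e^t=1/(3\epsilon)$. By the Mellin–Barnes formula for Kummer's function and its Bessel specialization [8, §§13.4, 13.6], $f_0$ is proportional to
$$U(\tfrac13,\tfrac23,x)=\pi^{-1/2}x^{1/6}e^{x/2}K_{1/6}(x/2).$$
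Theorem 2 and Lemma 4 give $v_0=-\frac{d}{dx}\log U(\frac13,\frac23,x)$. Using $K_\nu'(z)=-K_{\nu-1}(z)-\frac\nu zK_\nu(z)$, this is exactly (3).

**The cusp.** For $(r,s)=(2,3)$ and $\Delta=\mathbb N_0$, equation (2) reads
$$v_n\big(v_{n-1}+v_{n+1}+v_{n-2}v_{n-1}+v_{n-1}v_{n+1}+v_{n+1}v_{n+2}\big)=\epsilon(n+1).$$
Here $P_0=\{0,1,3\}$ and $P_1=\{0,2,3\}$. With $x=1/(5\epsilon)$, Theorem 2 gives
$$v_0=(5\epsilon)^{2/5}\;G^{3,2}_{2,3}\!\left(x\,\middle|\,\begin{matrix}\frac15,\frac45\\0,\frac25,\frac35\end{matrix}\right)\Big/\,G^{3,2}_{2,3}\!\left(x\,\middle|\,\begin{matrix}\frac25,\frac45\\0,\frac15,\frac35\end{matrix}\right).$$
Moving both contours past the simple pole at $w=1/5$ yields
$$v_0\sim\frac{\Gamma(3/5)^2}{\Gamma(2/5)^2}\,(5\epsilon)^{2/5}\qquad(\epsilon\to0),$$
whereas $V(\epsilon)\sim(\epsilon/2)^{1/2}$. So, unlike for the parabola, the semiclassical approximation fails at the singular point $n=0$ as $\epsilon\to0$. Theorem 1(b) shows that it holds when $\epsilon n$ stays bounded away from zero.
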